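# Significance Levels and Sample Sizes: Prior-Free Bounds for Profit-Maximizing Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm that runs an A/B test chooses how many users to enroll and how much evidence to demand before launching. The profit-maximizing standard of evidence depends on the prior distribution of idea quality, and it has been computed only for particular priors. We determine its range over all log-concave priors. When users are scarce and ideas are plentiful, the optimal critical value of the $t$-statistic lies between two sharp constants, approximately $0.44$ and $1.42$. We characterize both constants exactly and prove that the optimal critical value is always between $1/4$ and $3/2$. The upper bound also holds under any fixed and per-user costs, so a 5 percent test is never optimal. Launching whenever the estimate exceeds one standard error secures more than 70 percent of the optimal return per user for every such prior, whereas the two-sided 5 percent test can secure less than 34 percent. The upper bound and the guarantee both fail if log-concavity is weakened to unimodality.

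## 1 Introduction

Most experimentation platforms approve a product change when its estimated effect is significant at the 5 percent level. This standard comes from scientific reporting, and it need not suit a firm that cares about the total effect of what it launches. Such a firm makes two decisions:

1. It chooses the number of users in the experiment.
2. It chooses a critical value, and launches the change if the $t$-statistic exceeds it.

For a given sample size, the best critical value can be any real number, even with a normal prior. Studies that estimate the prior from past experiments nevertheless tend to recommend lenient tests (Goldberg and Johndrow, 2017; Azevedo et al., 2020; Sudijono et al., 2024). Those recommendations rest on fitted parametric distributions. They leave open how strict an optimal test can be, and whether any one significance level performs well when the distribution is unknown.

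We answer both questions for log-concave priors, a class that includes the normal, logistic, Laplace, uniform, and exponential distributions and their truncations. The answers rely on treating the two decisions jointly.

First, we find the exact range of optimal critical values for a firm that maximizes its return per user. The corresponding one-sided significance levels run from about 7.7 percent to about 33 percent.

Second, the upper bound on the critical value holds whenever the average cost of a user does not rise with the size of the experiment. If the best design is worth running at all, its significance level exceeds 6.6 percent.

Third, we evaluate a platform-wide critical value by the fraction of the optimal return that it secures for every prior. The worst case can be sought among truncated exponential priors. We prove that a critical value of one secures more than 70 percent, which neither conventional level does.

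Fourth, the shape restriction matters. For mixtures of two normal distributions with a common mean, optimal tests can be arbitrarily strict, and no fixed level secures a positive fraction.

The argument examines the posterior after a result that lands exactly on the critical value. Optimality of the critical value fixes the mean of this posterior. Optimality of the sample size equates half its variance to the expectation of a function with positive third derivative. Among posteriors with a given mean and variance, that expectation is extremal at truncated normal distributions.

Section 2 discusses earlier work, and Section 3 sets out the model. Section 4 characterizes optimal significance levels, and Section 5 studies a common level for all priors. Section 6 gives numerical values, and Section 7 concludes. The proofs are in Appendix A.

## 2 Related Literature

### 2.1 Design of A/B Tests

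Grundy, Healy, and Rees (1956) and Raiffa and Schlaifer (1961) study the economic choice of sample size under normal beliefs. Azevedo et al. (2020) formulate the allocation of users across ideas and show that the tails of the prior govern the value of small experiments. For normal priors, Goldberg and Johndrow (2017) and Azevedo et al. (2023) give the optimal critical value in closed form. Sudijono et al. (2024) show that a suitable significance level implements the optimal decision for any prior. They also identify the return per user as the relevant objective when ideas are plentiful, and find lenient levels for normal priors fitted at Netflix. These papers are the closest to ours. We know of no earlier bound on the optimal level that holds over a nonparametric class of priors.

Keppo, Moscarini, and Smith (2008), Frazier and Powell (2010), and Azevedo et al. (2023) describe the convex-then-concave value of information for two-point or normal priors. We verify this shape for our priors as a step toward sharpness of the bounds.

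### 2.2 Robust Criteria and Extremal Distributions

Worst-case ratios are standard in prior-independent mechanism design (Dhangwatnotai, Roughgarden, and Yan, 2015). Liu et al. (2026) use such a ratio to rank pay contracts for experimenters at a given significance level. We apply it to the level itself.

Our comparison of posteriors uses the sign-change method of Karlin and Novikoff (1963). The reduction to exponential priors uses the localization theorem of Fradelizi and Guédon (2004).

## 3 Model and Assumptions

### 3.1 Baseline Model

An idea has quality $\theta$, measured net of any implementation cost. Its prior density $g$ belongs to the class $\mathcal G$ of log-concave densities with
$$\mathbb E\theta<0,\qquad \mathbb P(\theta>0)>0.$$
Thus an untested idea is not launched, but some ideas are valuable.

An experiment of size $n>0$ produces the statistic $T=\theta\sqrt n+\varepsilon$, where $\varepsilon$ is standard normal and independent of $\theta$. We treat $n$ as continuous. Under the *design* $(\tau,n)$, the idea is launched if $T>\tau$. The expected gain is
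$$v(\tau,n)=\int\theta\,\Phi(\theta\sqrt n-\tau)\,g(\theta)\,d\theta,$$
where $\phi$ and $\Phi$ denote the standard normal density and distribution function. The one-sided significance level is $\Phi(-\tau)$.

A firm with a large pool of users and an unlimited supply of ideas maximizes its gain per user. Define
$$\rho_g(\tau)=\sup_{n>0}\frac{v(\tau,n)}{n},\qquad \rho_g^*=\sup_\tau\rho_g(\tau).$$
A design is *optimal* if it attains $\rho_g^*$. It is *stationary* if $v_\tau=0$ and $nv_n=v$, where subscripts denote partial derivatives.

**Lemma 1 (Sample size at a fixed level).** *Let $g$ be log-concave with $\mathbb P(\theta>0)>0$, and let $|\tau|\le2$. The equation $nv_n=v$ has a solution if and only if $\mathbb E\theta<0$. The solution is then unique and smooth in $\tau$, and $v/n$ increases before it and decreases after it.*

**Lemma 2 (Optimal design).** *Every $g\in\mathcal G$ has exactly one stationary design, and this design is optimal.*

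We write $\tau^*(g)$ for its critical value.

### 3.2 The Posterior at the Critical Value

Let $Z$ have the distribution of $\theta\sqrt n$ given $T=\tau$. Its density is proportional to $g(z/\sqrt n)\phi(z-\tau)$. It is therefore *strongly log-concave*, by which we mean that it equals $\phi$ times a log-concave function. Put
$$R(z)=\frac{\Phi(z)}{\phi(z)}=\int_0^\infty e^{sz-s^2/2}\,ds,\qquad J_Z(y)=\mathbb E[Z\,R(Z-y)].$$
With $c=n^{-1/2}\int\phi(\theta\sqrt n-\tau)g(\theta)\,d\theta$, differentiation gives
$$v=cJ_Z(\tau),\quad v_\tau=-c\,\mathbb EZ,\quad nv_n=\tfrac c2\,\mathbb EZ^2,\quad v_{\tau\tau}=-c\,\mathbb E[Z(Z-\tau)].\tag{1}$$
A design is thus stationary exactly when
$$\mathbb EZ=0,\qquad J_Z(\tau)=\tfrac12\operatorname{Var}Z.\tag{2}$$

### 3.3 Uniform Guarantees

A platform may impose one critical value on all teams and let each team choose its own sample size.

**Definition 1 (Guarantee of a critical value).** The guarantee of $\tau$ is
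$$\lambda(\tau)=\inf_{g\in\mathcal G}\frac{\rho_g(\tau)}{\rho_g^*}.$$

## 4 Optimal Significance Levels

### 4.1 Plentiful Ideas: The Exact Range

For $\xi\in[-\infty,\infty)$, let $\zeta_\xi$ be a standard normal variable conditioned to exceed $\xi$, minus its conditional mean. Let $t^\pm(\xi)$ be the unique positive solution of
$$J_{\pm\zeta_\xi}(t)=\tfrac12\operatorname{Var}\zeta_\xi.$$
Define
$$\underline\tau=\inf_\xi t^-(\xi),\qquad \overline\tau=\sup_\xi t^+(\xi).$$

**Theorem 1 (Range of optimal critical values).** *We have*
$$\inf_{g\in\mathcal G}\tau^*(g)=\underline\tau,\qquad \sup_{g\in\mathcal G}\tau^*(g)=\overline\tau.$$
*Moreover, $1/4<\tau^*(g)<3/2$ for every $g\in\mathcal G$.*

The theorem places no limit on how pessimistic the prior is. When good ideas are rare, a small experiment calls for a strict test, but that experiment is then too small to be optimal.

### 4.2 General Costs of Experimentation

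Suppose instead that an experiment costs $C(n)$, where $C$ is differentiable and $C(n)/n$ is nonincreasing. A fixed cost plus a constant price per user is one example.

**Theorem 2 (Upper bound under general costs).** *Let $g\in\mathcal G$. If $(\tau,n)$ maximizes $v(\tau,n)-C(n)$ and the maximum is nonnegative, then $\tau\le\overline\tau$ and $\tau<3/2$. The constant $\overline\tau$ cannot be lowered, even for linear costs.*

The significance level therefore exceeds $\Phi(-3/2)>0.066$. This rules out both the one-sided and the two-sided 5 percent test.

## 5 A Common Significance Level

### 5.1 Guarantees for Log-Concave Priors

Let $\mathcal E\subset\mathcal G$ consist of the priors proportional to $e^{-k\theta}$ on a bounded interval, where $k\in\mathbb R$. Rescaling $\theta$ leaves $\rho_g(\tau)/\rho_g^*$ unchanged, so this family has two relevant parameters.

**Theorem 3 (Least favorable priors).** *For $0\le\tau\le2$,*
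$$\lambda(\tau)=\inf_{g\in\mathcal E}\frac{\rho_g(\tau)}{\rho_g^*}.$$

The next result gives explicit bounds.

**Theorem 4 (The one-standard-error rule).** *We have $\lambda(1)>0.7$. For $0\le\tau\le2$,*
$$\lambda(\tau)\le\frac{K(\tau)}{K(0.6)},\qquad K(\tau)=\frac{\phi(\tau)^2}{\Phi(-\tau)}.$$
*In particular, $\lambda(1)<0.92$, $\lambda(1.645)<0.53$, and $\lambda(1.96)<0.34$.*

The upper bound comes from normal priors with mean close to zero. The function $K$, which peaks near $0.61$, also underlies the 27 percent rule of Kelley (1939).

### 5.2 Priors That Are Not Log-Concave

**Proposition 1 (Unimodality is not enough).** *For $s>1$, consider the prior*
$$g_s=(1-s^{-2})\,N(-1,1)+s^{-2}\,N(-1,s^2).$$
*For every $b\in\mathbb R$, the ratio $\sup_{\tau\le b}\rho_{g_s}(\tau)/\rho^*_{g_s}$ tends to zero as $s\to\infty$.*

Under these priors, the firm does best by searching for rare outliers with very small experiments and very strict tests. This is the force that Azevedo et al. (2020) identify for fat tails.

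## 6 Numerical Illustration

Let $h=\phi(\xi)/\Phi(-\xi)$ and $m=h-\xi$, so that $\operatorname{Var}\zeta_\xi=1-hm$. Integration by parts, as in Lemma A.4, gives
$$J_{\pm\zeta_\xi}(t)=\frac{1\pm h\,R(\mp m-t)\,(1\mp km)}{k^2},\qquad k=t\pm h,$$
with the value at $k=0$ defined by continuity. Table 1 reports approximate roots. They indicate $\underline\tau\approx0.44$ and $\overline\tau\approx1.42$. No proof uses these approximations.

| $\xi$ | $-\infty$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $\to\infty$ |
|---|---|---|---|---|---|---|---|
| $t^+(\xi)$ | 1.41 | 1.42 | 1.39 | 1.28 | 1.14 | 1.02 | 0.61 |
| $t^-(\xi)$ | 1.41 | 0.99 | 0.70 | 0.52 | 0.45 | 0.44 | 0.61 |

*Table 1: Critical values associated with the extremal posteriors.*

## 7 Conclusion

Once the sample size is chosen well, log-concavity confines the optimal critical value to a short interval. Three implications follow for practice.

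- A firm that finds a 5 percent test appropriate under a log-concave prior should reconsider the size of its experiment, or whether to run it.
- A platform with plentiful ideas can adopt the one-standard-error rule without knowing each team's prior.
- In this model, a case for strict tests must rest on a departure from log-concavity, such as rare large successes, or on a rising average cost per user.

We have not identified the critical value with the largest guarantee. Theorem 3 reduces each guarantee to a two-parameter minimization, which we have bounded but not evaluated.

## References

Azevedo, E. M., A. Deng, J. L. Montiel Olea, J. Rao, and E. G. Weyl (2020). A/B testing with fat tails. *Journal of Political Economy* 128.

Azevedo, E. M., D. Mao, J. L. Montiel Olea, and A. Velez (2023). The A/B testing problem with Gaussian priors. *Journal of Economic Theory* 210.

Dhangwatnotai, P., T. Roughgarden, and Q. Yan (2015). Revenue maximization with a single sample. *Games and Economic Behavior* 91.

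Fradelizi, M., and O. Guédon (2004). The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem. *Discrete & Computational Geometry* 31.

Frazier, P. I., and W. B. Powell (2010). Paradoxes in learning and the marginal value of information. *Decision Analysis* 7.

Goldberg, D., and J. E. Johndrow (2017). A decision theoretic approach to A/B testing. arXiv preprint.

Grundy, P. M., M. J. R. Healy, and D. H. Rees (1956). Economic choice of the amount of experimentation. *Journal of the Royal Statistical Society B* 18.

Karlin, S., and A. Novikoff (1963). Generalized convex inequalities. *Pacific Journal of Mathematics* 13.

Kelley, T. L. (1939). The selection of upper and lower groups for the validation of test items. *Journal of Educational Psychology* 30.

Keppo, J., G. Moscarini, and L. Smith (2008). The demand for information: More heat than light. *Journal of Economic Theory* 138.

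Liu, C., H. Liu, N. Si, and Z. Zheng (2026). False positives and innovation incentives: Contracting for noisy experimentation. arXiv:2611.33916.

Sudijono, T., S. Ejdemyr, A. Lal, and M. Tingley (2024). Optimizing returns from experimentation programs. arXiv:2412.05508.

## Appendix A: Proofs

### A.1 Proofs for Section 3

We begin with a known Stein-type inequality and include its short proof.

**Lemma A.1.** *Let $Z$ be strongly log-concave with mean zero. Then $\mathbb E[Zf(Z)]\le\mathbb Ef'(Z)$ for every nondecreasing polynomial $f$. In particular $\operatorname{Var}Z\le1$, with equality only if $Z$ is standard normal.*

*Proof.* Write the density as $\pi=\phi\ell$ and put
$$S(z)=\int_z^\infty u\pi(u)\,du=-\int_{-\infty}^z u\pi(u)\,du.$$
For each $z$, the function $\ell$ is nonincreasing on $[z,\infty)$ or nondecreasing on $(-\infty,z]$. In the first case, its restriction is a mixture, of total weight at most $\ell(z)$, of indicators of intervals $[z,y]$. Since $\int_z^yu\phi(u)\,du\le\phi(z)$, we get $S(z)\le\pi(z)$. The second case is symmetric.

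Hence $\mathbb E[Zf(Z)]=\int f'S\le\mathbb Ef'(Z)$. Equality for $f(z)=z$ forces $S=\pi$ almost everywhere. Then $S'=-zS$, so $\pi=\phi$. ∎

*Proof of Lemma 1.* Put $x=\sqrt n$ and $N(x)=xv_x-2v=2(nv_n-v)$. The derivative of $v/x^2$ is $N/x^3$, and
$$N'(x)=-\int\theta^2\big(1-\tau\theta x+\theta^2x^2\big)\phi(\theta x-\tau)g(\theta)\,d\theta<0$$
because $|\tau|\le2$. Dominated convergence gives $N(0+)=-2\Phi(-\tau)\mathbb E\theta$ and $N(\infty)=-2\mathbb E\theta^+<0$. The claims follow, with smoothness given by the implicit function theorem. ∎

*Proof of Lemma 2.* Given $Y=\sqrt n\,T$, the posterior is proportional to $g(\theta)e^{Y\theta-n\theta^2/2}$. Its mean increases strictly in $Y$ and vanishes at a unique point $y=y(n)$, which is smooth in $n$. Thus $v_\tau=0$ exactly when $\tau=y/\sqrt n$, and this choice attains $V(n)=\max_\tau v(\tau,n)>0$. Stationary designs correspond to solutions of $nV'=V$.

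*Existence.* The prior has negative mean and a finite moment generating function near zero. So there is $\delta>0$ with $y(n)>\delta$ for all small $n$. Since $Y=O(\sqrt n)$ in every $L^p$,
$$V(n)\le\mathbb E\big[|\theta|\,\mathbb I\{Y>\delta\}\big]=o(n)\quad\text{as }n\downarrow0.$$
As $V$ is also bounded, $V(n)/n$ attains its maximum, and the maximizer is stationary.

*Uniqueness.* It suffices to show that $V'''<0$ wherever $V''=0$. In that case $V''$ changes sign at most once, from positive to negative. The function $nV'-V$ has derivative $nV''$ and a nonnegative lower limit at zero, so it has at most one zero.

By the envelope theorem,
$$V'(n)=(8\pi n)^{-1/2}e^{-y^2/2n}\int\theta^2g(\theta)e^{y\theta-n\theta^2/2}\,d\theta.$$
Let $\nu$ be the probability distribution proportional to the integrand, with mean $a$, variance $w$, and raw moments $\nu_j$. Put $Q=\theta^2-a\theta$ and $b=\operatorname{Cov}_\nu(\theta,Q)$.

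Differentiating the zero-mean condition gives $y'=a/2$. The logarithm of the density of $\nu$ therefore has derivative $-Q/2$, up to a constant. Hence
$$a'=-\tfrac b2,\qquad w'=-\tfrac12(\operatorname{Var}_\nu Q-ab),\qquad D:=\frac{2nV''}{V'}=\frac{y^2}{n}-ya-nw-1.$$

Suppose $D=0$, and rescale $\theta$ so that $n=1$. With $B=y-a$, we have $B^2+aB=1+w$ and
$$\begin{aligned}2D'&=\operatorname{Var}_\nu Q+Bb-4w-2-a^2\\&=\nu_4+(B-2a)\nu_3+(a^2-2aB)\nu_2+a^3B-w^2-4w-2-a^2.\end{aligned}$$
Put $P=B-2a$. Apply Lemma A.1 to the posterior, first with $f(z)=z^3$ and then with $f'(z)=5z^2(z+2P/5)^2$. This gives
$$\nu_2=w+a^2\le3,\qquad \nu_4+P\nu_3\le5\nu_2+4Pa+\tfrac45P^2\big(1-\tfrac13\nu_2\big).$$
Write $A=a^2$ and $q=aB$, so that $P^2=1+w-5q+4A$. Substitution yields
$$30D'\le-18+23w-19w^2-16A-5Aw-A^2+5q(A-2w).$$

If $q\ge0$, then $q=1+w-B^2\le1+w$. Hence $30D'\le-18+23w-19w^2<0$.

If $q<0$, then $|q|\le A+B^2/4$ and $B^2=1+w+|q|$ give $|q|\le(4A+1+w)/3$. Hence
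$$30D'\le\Big(-18+\tfrac{79}3w-\tfrac{47}3w^2\Big)+A\Big(\tfrac{25}3w-16\Big).$$
The first term is below $-6$. Because $0\le A\le3-w$, the second is below $3$.

In both cases $D'<0$, so $V'''<0$. ∎

### A.2 Proofs for Section 4

All derivatives of $R$ are positive, and $R'(z)=1+zR(z)$. For $y\ge0$, the function $f_y(z)=zR(z-y)$ is bounded below and satisfies
$$f_y'''(z)=R^{(4)}(z-y)+yR'''(z-y)>0.$$

**Lemma A.2 (Comparison).** *Let $Z$ and $Z^*$ have densities $\pi$ and $\pi^*$ with equal means and variances. Suppose $\pi^*$ is positive exactly on a half-line, on which $\pi/\pi^*$ is log-concave. For $y\ge0$, we have $J_Z(y)\le J_{Z^*}(y)$ if the half-line is bounded below. The reverse inequality holds if it is bounded above.*

*Proof.* Let the half-line be $(z_1,\infty)$. Within it, $\{\pi>\pi^*\}$ is an interval, with endpoints $z_2\le z_3$. If it is empty, take $z_2=z_3=z_1$.

If $z_3=\infty$, then $(z-z_1)(z-z_2)(\pi^*-\pi)$ is nonpositive and integrates to zero, so $\pi=\pi^*$. Otherwise $\pi^*-\pi$ weakly has the sign of $(z-z_1)(z-z_2)(z-z_3)$. So does $f_y-p$, where $p$ is the quadratic that interpolates $f_y$ at these three points, counted with multiplicity. Since $\int p\,(\pi^*-\pi)=0$, the inequality follows.

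For a half-line bounded above, the sign pattern of $\pi^*-\pi$ is reversed. ∎

**Lemma A.3 (Lower estimate).** *If $Z$ is log-concave with mean $\mu\ge0$, and $y\ge0$, then*
$$J_Z(y)\ge\mu R(-y)+\tfrac e4R'(-y)\,\mathbb EZ^2.$$

*Proof.* Let $\sigma^2=\operatorname{Var}Z$ and $Z^*=\mu+\sigma(1-X)$, where $X$ is standard exponential. Lemma A.2 gives
$$J_Z(y)\ge J_{Z^*}(y)=\int_0^\infty\mathbb E[Z^*e^{sZ^*}]\,e^{-ys-s^2/2}\,ds.$$
For $u\ge0$ we have $e^u\ge1+u$ and $e^u/(1+u)^2\ge e/4$. Therefore
$$\mathbb E[Z^*e^{sZ^*}]=e^{s\mu}\left(\frac{\mu e^{\sigma s}}{1+\sigma s}+\frac{\sigma^2s\,e^{\sigma s}}{(1+\sigma s)^2}\right)\ge\mu+\frac e4\,s\,(\mu^2+\sigma^2).$$
Integrating proves the claim. ∎

Write $H(x)=1/R(-x)$ for the normal hazard rate. Then $H'(x)=1-\operatorname{Var}\zeta_x<1$.

**Lemma A.4 (Upper estimate).** *For every $\xi$, we have $J_{\zeta_\xi}(3/2)<\frac12\operatorname{Var}\zeta_\xi$.*

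*Proof.* For $\xi=-\infty$, we have $J_{\zeta_\xi}(y)=y^{-2}$ and the claim holds. Otherwise put $\zeta=\zeta_\xi$, $h=H(\xi)$, $m=h-\xi$, and $r=hm$. Integration by parts gives
$$\mathbb E[(\zeta+h)f(\zeta)]=\mathbb Ef'(\zeta)+hf(-m).\tag{A.1}$$

*Moment constraints.* Taking $f(z)=z,\ z^2,\ z^3$ yields
$$\sigma^2:=\mathbb E\zeta^2=1-r,\qquad \mathbb E\zeta^3=h(m^2-\sigma^2),\qquad \mathbb E\zeta^4=3\sigma^2-hm^3-h\,\mathbb E\zeta^3.$$
Let $a=\mathbb E\zeta^3/\sigma^2$. The proof of Lemma A.2, applied to $z^3$ and $Z\sim N(0,\sigma^2)$, shows that $a\ge0$. Hence $m\ge\sigma\ge\sigma^2$. The Cauchy–Schwarz inequality for $\zeta$ and $\zeta^2-\sigma^2$ gives
$$0\le\frac{\mathbb E\zeta^4}{\sigma^2}-\sigma^2-a^2=2-\frac{am}{\sigma^2}.$$
Also $a\le rm/\sigma^2$ and $rm^2=\sigma^2(r+am)$. Consequently,
$$a^2\le2r,\qquad m\le u:=\sqrt{2\sigma^2/r}.$$

*The estimate.* Put $k=y+h$ and $R_0=R(-m-y)$. Taking $f(z)=R(z-y)$ and then $f=f_y$ in (A.1) gives
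$$k\,\mathbb ER(\zeta-y)=1+hR_0,\qquad k^2J_\zeta(y)=1-h(ym-\sigma^2)R_0.$$
Set $y=3/2$. Since $\sigma^2h^2=r^2-\sigma^2ha$,
$$F:=k^2\Big(\tfrac12\sigma^2-J_\zeta(\tfrac32)\Big)=\tfrac98\sigma^2+\tfrac12r^2-1+\sigma^2h\Big(\tfrac32-\tfrac a2-R_0\Big)+\tfrac32rR_0.$$
This expression increases in $R_0$. From $H(3/2)<2$ and $H'<1$, we get $R_0>1/(2+u)$. We also have
$$r=\frac2{2+u^2},\qquad \frac a2\le\frac1{\sqrt{2+u^2}},\qquad \sigma^2h\ge\frac{ru}{2+u^2}.$$
After $R_0$ and $a$ are replaced by their bounds, the factor multiplying $\sigma^2h$ is positive. Thus
$$\frac Fr\ge\frac{u^2}{16}-1+\frac3{4+2u}+\frac1{2+u^2}\left(1+\frac{3u}2-\frac u{\sqrt{2+u^2}}-\frac u{2+u}\right).$$
The arithmetic–geometric mean inequality gives $u/\sqrt{2+u^2}\le(2+3u)/8$ and $u/(2+u)\le(2+u)/8$. The last parenthesis is therefore at least $\frac12+u$, and
$$\frac Fr\ge\frac{u\,(u^4+2u^3-14u^2+12u+8)}{16(2+u)(2+u^2)}.$$
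This is positive, because $(u^4+8)+(2u^3+12u)\ge(4\sqrt2+4\sqrt6)u^2>14u^2$. ∎

*Proof of Theorem 1.* Let $Z$ be strongly log-concave with mean zero and variance $\sigma^2$. The variance of $\zeta_\xi$ takes every value in $(0,1]$, so by Lemma A.1 some $\zeta_\xi$ has variance $\sigma^2$. For $y>0$,
$$J_{-\zeta_\xi}(y)\le J_Z(y)\le J_{\zeta_\xi}(y)<\infty.\tag{A.2}$$
If $\sigma<1$, this is Lemma A.2. If $\sigma=1$, all three variables are standard normal.

The representation
$$J_Z(y)=\int_0^\infty\mathbb E[Z(e^{sZ}-1)]\,e^{-ys-s^2/2}\,ds$$
shows that $J_Z$ is nonincreasing on $\mathbb R$, and continuous and strictly decreasing on $(0,\infty)$. Since $\frac e4R'(-1/4)=0.503\ldots$, Lemma A.3 gives $J_Z(1/4)>\sigma^2/2$. Lemma A.4 and (A.2) give $J_Z(3/2)<\sigma^2/2$.

So $J_Z(t)=\sigma^2/2$ has a unique solution $t(Z)$, and it lies in $(1/4,3/2)$. In particular $t^\pm(\xi)$ are well defined. By (A.2),
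$$\underline\tau\le t^-(\xi)\le t(Z)\le t^+(\xi)\le\overline\tau.$$
By (2), $\tau^*(g)=t(Z)$ for the posterior at the optimal design. This proves the bounds.

For sharpness, fix $\xi$ and a sign. Condition $\pm\zeta_\xi$ to lie in $[-L,L]$, and subtract the mean. The resulting variable $Z_L$ is strongly log-concave. Let $\pi_L$ be its density and put $t_L=t(Z_L)$. Dominated convergence gives $t_L\to t^\pm(\xi)$ as $L\to\infty$.

The prior $g_L(\theta)\propto\pi_L(\theta)/\phi(\theta-t_L)$ is log-concave, and by (2) the design $(t_L,1)$ is stationary for it. Lemma 1 shows that $g_L$ has negative mean, so $g_L\in\mathcal G$. Lemma 2 then gives $\tau^*(g_L)=t_L$. ∎

*Proof of Theorem 2.* At the maximum, $v_\tau=0$ and $nv_n=nC'(n)\le C(n)\le v$. By (1), $\mathbb EZ=0$ and $J_Z(\tau)\ge\frac12\operatorname{Var}Z$. Hence $\tau\le t(Z)$, and the preceding proof gives both bounds.

If $C(n)=\rho_g^*n$, the design of Lemma 2 maximizes $v-C$, with value zero. Sharpness follows from Theorem 1. ∎

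### A.3 Proofs for Section 5

*Proof of Theorem 3.* We use the following case of Fradelizi and Guédon (2004). Let $A$ and $F$ be continuous on a compact interval. Among log-concave probability measures $\mu$ on that interval with $\int A\,d\mu\ge0$, the maximum of $\int F\,d\mu$ is attained at one of the following:

- a point mass at a point where $A\ge0$;
- a measure with log-affine density on a subinterval and $\int A\,d\mu=0$.

Let $g\in\mathcal G$ and $\lambda>\rho_g(\tau)/\rho_g^*$. Choose a design $(\tau',n')$ with $\rho_g(\tau)<\lambda v(\tau',n')/n'$. When $g$ is conditioned on $[-L,L]$, the zero of $N$ in the proof of Lemma 1 converges to its original value as $L\to\infty$. The strict inequality therefore survives, and we may assume that $g$ has compact support.

Let $n$ attain $\rho_g(\tau)$, and define
$$\alpha(\theta)=2\Phi(\theta\sqrt n-\tau)-\theta\sqrt n\,\phi(\theta\sqrt n-\tau),\qquad \beta(\theta)=\frac{\lambda\Phi(\theta\sqrt{n'}-\tau')}{n'}-\frac{\Phi(\theta\sqrt n-\tau)}n.$$
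Then $\int\theta\alpha g=2(v-nv_n)=0$ and $\int\theta\beta g>0$.

We claim that $\alpha>0$. The convex function $R(z)-z/2$ is minimized where $1+zR(z)=1/2$. Its value there is $(|z|+1/|z|)/2$, which exceeds one because $R(-1)\ne1/2$. Hence $2R(z)>z+2\ge z+\tau$ for all $z$, which proves the claim.

Choose $M$ with $\beta+M\alpha>0$ on the support of $g$. Apply the cited result to $A=-\theta\alpha$ and $F=\theta(\beta+M\alpha)$. The maximum is positive, whereas $F\le0$ wherever $A\ge0$. So some truncated exponential density $\tilde g$ satisfies $\int\theta\alpha\tilde g=0$ and $\int\theta\beta\tilde g>0$.

The first condition shows that $\tilde g$ has mass on both sides of zero. By Lemma 1, it also shows that $\tilde g\in\mathcal E$ and that $n$ attains $\rho_{\tilde g}(\tau)$. The second condition then gives $\rho_{\tilde g}(\tau)<\lambda\rho^*_{\tilde g}$. ∎

*Proof of Theorem 4.* Fix $g\in\mathcal G$, and drop it from the notation. By Lemma 1, $\rho$ is smooth on $[0,2]$. Evaluate (1) at the best sample size for $\tau$, and put $d=c/n$. The envelope theorem gives
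$$\rho=dJ_Z(\tau)=\tfrac d2\mathbb EZ^2,\qquad \rho'=-d\,\mathbb EZ,\qquad \rho''\ge\frac{v_{\tau\tau}}n=-2\rho-\tau\rho'.\tag{A.3}$$

*Lower bound when $\tau^*\ge1$.* By (A.3), the function $W=\tau\rho'+(\tau^2-1)\rho$ is nondecreasing. So $W\le(\tau^{*2}-1)\rho^*$ on $[1,\tau^*]$. Since $(\rho\,e^{\tau^2/2}/\tau)'=We^{\tau^2/2}/\tau^2$, integration yields
$$e^{1/2}\rho(1)\ge\rho^*B(\tau^*),\qquad B(y)=\frac{e^{y^2/2}}y-(y^2-1)\int_1^y\frac{e^{t^2/2}}{t^2}\,dt.$$
The function $B$ decreases for $y>1$, and $\tau^*<3/2$. The integrand has positive fourth derivative, so Simpson's rule bounds its integral over $[1,3/2]$ from above:
$$\int_1^{3/2}\frac{e^{t^2/2}}{t^2}\,dt\le\frac{1.6488+4(1.3979)+1.3690}{12}<0.7175.$$
Thus $B(3/2)>1.156$, and $\rho(1)/\rho^*>0.701$.

*Lower bound when $\tau^*<1$.* By Lemma 2, $\tau^*$ is the only zero of $\rho'$ in $[0,2]$. Hence $\rho'<0$, and so $\mathbb EZ>0$, on $(\tau^*,1]$. Lemma A.3 and (A.3) give
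$$\frac{\rho'}\rho\ge\frac{\frac e2R'(-\tau)-1}{R(-\tau)}=(\log G)'(\tau),\qquad G=\phi H^\gamma,\quad\gamma=\tfrac e2-1.$$
Therefore $\rho(1)/\rho^*\ge G(1)/G(\tau^*)$. For $t\ge0$, we have $H(t)<0.8+t\le e^{t-0.2}$. Since $\gamma<0.4$,
$$\log\frac{G(t)}{\phi(0)}\le\gamma(t-0.2)-\frac{t^2}2\le\frac{\gamma^2}2-0.2\gamma<0.$$
With $H(1)>1.525$, we conclude that $\rho(1)/\rho^*\ge e^{-1/2}H(1)^\gamma>0.705$.

*Upper bound.* For the prior $N(-\delta,s^2)$,
$$v(\tau,n)=\frac{s^2\sqrt n}{\sqrt{1+ns^2}}\,\phi(z)-\delta\,\Phi(-z),\qquad z=\frac{\tau+\delta\sqrt n}{\sqrt{1+ns^2}}.\tag{A.4}$$
Take $s=1$ and $\sqrt n=\delta x$. As $\delta\downarrow0$, the function $\delta v/n$ converges locally uniformly in $x>0$ to $(x\phi(\tau)-\Phi(-\tau))/x^2$. This limit has the unique maximum value $K(\tau)/4$, attained at $x=2R(-\tau)$. The functions are single-peaked by Lemma 1, so $\delta\rho(\tau)\to K(\tau)/4$. Comparing $\tau$ with $0.6$ gives the bound.

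The stated numbers follow from $K(0.6)>0.404$, $K(1)<0.370$, $K(1.645)<0.213$, and $K(1.96)<0.137$. ∎

*Proof of Proposition 1.* Under $g_s$, we have $\mathbb E\theta=-1$ and $\mathbb E\theta^2\le3$. For $\tau\le b$, the bound $\Phi'\le\phi(0)$ gives
$$v(\tau,n)\le-\Phi(-b)+3\phi(0)\sqrt n.$$
Hence $\rho_{g_s}(\tau)\le9\phi(0)^2/(4\Phi(-b))$, uniformly in $s$.

Now take $n=s^{-3/2}$ and $\tau=s^{1/4}$, and apply (A.4) to each component. For the wide component $z\to1$, so its weighted contribution to $v$ is asymptotic to $\phi(1)/s$. The narrow component contributes at least $-\Phi(-s^{1/4}/2)=o(1/s)$. Thus $\rho^*_{g_s}\ge(\phi(1)+o(1))\sqrt s\to\infty$. ∎
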